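\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rings and analytic quasiconformality]{Rings and analytic quasiconformality in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a homeomorphism of separable, locally finite metric measure spaces, with $X$ complete and locally connected, and let $Q>1$. We prove that if the $K_O$-inequality for $Q$-modulus holds for the curves joining any two disjoint continua, then $f$ satisfies the geometric and analytic definitions of quasiconformality with the same constant. This answers a question of Williams, with no doubling or other metric hypothesis. We determine exactly the complete spaces on which quasiconformality can be tested locally by such rings. We also extend Williams's equivalence theorem to $Q=1$, where rings no longer suffice.
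\end{abstract}

\maketitle

\section{Introduction}

The geometric definition of quasiconformality asks for a modulus inequality for every curve family. In $\mathbb R^n$ much less needs to be checked. It is enough to consider rings, and these already determine the outer dilatation exactly; see Gehring \cite{Gehring} and V\"ais\"al\"a \cite[Theorem 36.1]{Vaisala}. Vodopyanov \cite{Vod1,Vod2} has obtained weighted Euclidean results of this kind.

For spaces of locally $Q$-bounded geometry, the standard definitions are quantitatively equivalent by \cite[Theorem 9.8]{HKST01}. Williams \cite[Theorem 1.1]{W} showed that for $Q>1$ the geometric and analytic definitions agree, with the same constant, in all separable, locally finite metric measure spaces. His theorem was extended to continuous maps by Ntalampekos and Romney \cite{NR} for surfaces, and by Ikonen, Lu\v ci\'c and Pasqualetto \cite{ILP} in general. The curve families used in these sharp results are not rings. Williams proved that rings suffice when $Y$ is doubling and locally linearly locally connected, at the cost of a factor depending on these data. He left open whether that factor is needed \cite[Remark 4.3]{W}.

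In this paper we remove both the factor and the metric hypotheses, and we identify the connectivity condition that is really required.

\subsection*{Sharp equivalence with the ring definition.}
Write $\Gamma(E,F)$ for the family of curves that meet both $E$ and $F$. As in \cite{W}, we call it a \emph{ring} if $E$ and $F$ are disjoint continua. A separable metric space is \emph{Polish} if some complete metric induces its topology. Complete spaces and locally compact spaces are examples.

The \emph{continuum component} of $x$ in a set $U$ is the union of the continua in $U$ that contain $x$. For a given $Q$, we call $X$ \emph{essentially locally connected} if, for each open $U\subset X$, one can select countably many continuum components of $U$ so that $Q$-almost every nonconstant curve in $U$ lies in one of them. Every locally connected Polish space has this property, whatever its metric and measure.

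Below, $g_f$ is the minimal weak upper gradient of $f$, and $J_f$ is its volume derivative.

\begin{theorem}\label{main}
Let $Q>1$ and $K>0$, and let $f\colon (X,\mu)\to (Y,\nu)$ be a homeomorphism of separable, locally finite metric measure spaces. Suppose that $X$ is Polish and essentially locally connected. Then the following conditions are equivalent, with the same $K$.
\begin{enumerate}[\upshape(I)]
\item $f\in N^{1,Q}_{\loc}(X,Y)$, and $g_f^Q\le KJ_f$ holds $\mu$-almost everywhere.
\item $\Mod_Q\Gamma\le K\Mod_Q f(\Gamma)$ for every curve family $\Gamma$ in $X$.
\item $\Mod_Q\Gamma\le K\Mod_Q f(\Gamma)$ for every ring $\Gamma$ in $X$.
\item For each point of $X$ there are a neighborhood $W$ and a number $M<\infty$ such that, for all disjoint continua $E,F\subset W$,
\[
\Mod_Q\Gamma(E,F)\le K\Mod_Q\Gamma(f(E),f(F))+M.
\]
\end{enumerate}
\end{theorem}

The equivalence of (I) and (II) is Williams's theorem, and (II)$\Rightarrow$(III)$\Rightarrow$(IV) is trivial. The new implication is (IV)$\Rightarrow$(I). One consequence is that a homeomorphism of locally connected Polish spaces that preserves the modulus of every ring preserves the modulus of every curve family.

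\subsection*{Optimality of the connectivity hypothesis.}
On a general compact connected space, (III) does not imply (II); see Remark \ref{fan}. The next theorem shows that essential local connectedness is exactly what is needed to test quasiconformality locally by rings, even if a loss in the constant is allowed.

\begin{theorem}\label{converse}
Let $Q>1$, and let $(X,d,\mu)$ be Polish and locally finite, but not essentially locally connected. Then there is a Borel function $\sigma\colon X\to(0,1]$ such that the identity $f\colon(X,d,\mu)\to(X,d,\sigma\mu)$ satisfies \textup{(IV)} with $K=1$, and satisfies \textup{(I)} for no $K$. Moreover, for some open $U\subset X$, the map $f|_U$ preserves the modulus of every ring of the space $U$, and satisfies \textup{(I)} for no $K$.
\end{theorem}

\subsection*{Incomplete spaces.}
For locally connected spaces, completeness can be dropped if continua are replaced by \emph{domains}, that is, connected open sets.

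\begin{theorem}\label{domains}
Let $Q>1$, and let $f\colon X\to Y$ be a homeomorphism of locally connected, separable, locally finite metric measure spaces. Then \textup{(I)--(IV)} are equivalent, with the same $K$, when \textup{(III)} and \textup{(IV)} are stated for disjoint domains $E,F$.
\end{theorem}

If such an $X$ is also locally compact and has no local cut points, it follows that pairs of disjoint arcs suffice (Remark \ref{arcs}).

\subsection*{The exponent $Q=1$.}
The proofs in \cite{W,ILP} rest on a formula for the energy that is false for $Q=1$ \cite[Remark 3.11]{W}. A different and elementary argument shows that the equivalence itself survives.

\begin{theorem}\label{endpoint}
For $Q=1$, conditions \textup{(I)} and \textup{(II)} are equivalent, with the same $K$, for every homeomorphism of separable, locally finite metric measure spaces. They do not follow from \textup{(III)}, even when $X=Y=[0,1]$.
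\end{theorem}

\subsection*{Organization of the paper.}
Section \ref{prelim} collects standard facts and reduces (I) to an estimate for Lipschitz functions. Section \ref{levels} contains the main technical result, Theorem \ref{energy}, which obtains this estimate from rings built out of level sets. Theorems \ref{main}--\ref{domains} are proved in Section \ref{proofs}, and Theorem \ref{endpoint} in Section \ref{one}.

\section{Preliminaries and notation}\label{prelim}

All metric measure spaces are separable, and their measures are Borel regular and locally finite. We use $f$ to identify $X$ and $Y$. Thus we have one topological space with two metrics $d_X,d_Y$ and two measures $\mu,\nu$, and $J_f$ is the density of the absolutely continuous part of $\nu$ with respect to $\mu$.

Unless we say otherwise, \emph{distances, diameters and Lipschitz constants refer to $d_Y$, while line integrals and upper gradients refer to $(d_X,\mu)$.} The distance to the empty set is $\infty$.

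\subsection*{Curve modulus.}
A curve is a continuous map defined on a compact interval, and its \emph{trace} is its image. Through each point of its trace, a nonconstant curve has nonconstant subcurves of arbitrarily small diameter.

A Borel function $\rho\ge0$ is \emph{admissible} for $\Gamma$ if $\int_\gamma\rho\,ds\ge1$ for all rectifiable $\gamma\in\Gamma$. The $Q$-modulus $\Mod_X\Gamma$ is the infimum of $\int\rho^Q\,d\mu$ over admissible $\rho$. We define $\Mod_Y\Gamma$ in the same way from $d_Y$ and $\nu$. Accordingly we speak of $X$-almost every and $Y$-almost every curve; ``almost every'' alone refers to $X$.

The following facts hold for either modulus. See \cite[Section 5.2]{HKST}; the last one is due to Ziemer \cite{Ziemer}.

\begin{lemma}\label{standard}
Let $Q\ge1$.
\begin{enumerate}[\upshape(i)]
\item Modulus is an outer measure. The curves that have a subcurve in a given family of modulus zero form a family of modulus zero.
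\item Almost every curve has length zero in a given null set.
\item If nonnegative Borel functions $g_n$ converge in $L^Q$ to a Borel function $g$, then along a subsequence $\int_\gamma|g_n-g|\,ds\to0$ for almost every $\gamma$.
\item If $Q>1$ and $\Gamma_1\subset\Gamma_2\subset\cdots$, then $\Mod\bigcup_k\Gamma_k=\lim_k\Mod\Gamma_k$.
\end{enumerate}
\end{lemma}

\subsection*{Polish spaces.}
We use \cite{Kechris} for the following facts. On a Polish space, every finite Borel measure is inner regular with respect to compact sets, and analytic sets are measurable for every $\sigma$-finite Borel measure. Analytic sets are closed under countable unions, countable intersections and projections. The continua in a Polish space form a Polish space, and so do the curves defined on $[0,1]$.

The continuum component of $x$ in an open set $U$ is a projection of the Borel set of pairs $(C,y)$, where $C$ is a continuum and $x,y\in C\subset U$. It is therefore analytic.

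In a locally connected Polish space, domains are path connected by the Mazurkiewicz--Moore--Menger theorem \cite[\S50]{Kuratowski}. The continuum components of an open set are then open, so there are only countably many. Such a space is thus essentially locally connected.

\subsection*{Upper gradients.}
A Borel function $g\ge0$ is a \emph{weak upper gradient} of a map $h$ into a metric space if, for almost every $\gamma\colon[a,b]\to X$, the distance from $h(\gamma(a))$ to $h(\gamma(b))$ is at most $\int_\gamma g\,ds$. A continuous map $h$ belongs to $N^{1,Q}_{\loc}$ if it has a weak upper gradient in $L^Q_{\loc}$. It then has an almost everywhere minimal one, $g_h$. Membership in $N^{1,Q}_{\loc}$ is a local property, and $g_h$ is compatible with restriction to open sets. These facts hold for all $Q\ge1$; see \cite[Section 6.3]{HKST} and \cite[Corollary 3.9]{W}.

If $W$ is open, $\nu(W)<\infty$, and $g\ge0$ is Borel, then
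\begin{equation}\label{density}
\int_Vg^Q\,d\mu\le K\nu(V)\ \text{ for all open }V\subset W
\quad\Longrightarrow\quad g^Q\le KJ_f\ \text{ a.e. in }W.
\end{equation}
Indeed, outer regularity extends the hypothesis to Borel sets $V\subset W$. We then apply it to the subsets of a set of full $\mu$-measure that is null for the singular part of $\nu$.

Reductions like the next one are familiar from the theory of composition operators; compare \cite{MU}.

\begin{lemma}\label{reduction}
Suppose that each point has an open neighborhood $W$, with $\nu(W)<\infty$, such that the following holds. If $V$ is open, $\dist(V,Y\setminus W)>0$, and $u\colon Y\to[0,1]$ is $1$-Lipschitz and vanishes outside $V$, then $u|_V$ has a weak upper gradient $g$ with $\int_Vg^Q\,d\mu\le K\nu(V)$. Then \textup{(I)} holds.
\end{lemma}

\begin{proof}
Let $h\colon Y\to\mathbb R$ be $1$-Lipschitz. For $V$ as in the statement and $0<\delta\le1$, apply the hypothesis to
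\[
u(y)=\min\{\dist(h(y),2\delta\mathbb Z),\ \dist(y,Y\setminus V)\}.
\]
On the open set $V_\delta=\{y:\dist(y,Y\setminus V)>\delta\}$, the minimum equals its first term. Every curve in $V_\delta$ can be cut into finitely many subcurves, each of which has both endpoint values of $h$ in a single interval $[k\delta,(k+1)\delta]$, $k\in\mathbb Z$. On such a subcurve the increments of $h$ and $u$ have the same absolute value. By Lemma \ref{standard}(i), $g$ is a weak upper gradient of $h$ in $V_\delta$.

As $W$, $V$ and $\delta$ vary, the sets $V_\delta$ cover $X$, so $h\in N^{1,Q}_{\loc}(X)$. Letting $\delta\to0$ gives $\int_Vg_h^Q\,d\mu\le K\nu(V)$. By exhaustion this holds for all open $V\subset W$.

By \eqref{density}, the function $(KJ_f)^{1/Q}\in L^Q_{\loc}(X)$ is therefore a weak upper gradient of $h$. Taking $h=d_Y(y_i,\cdot)$ for a dense sequence $(y_i)$, we see that it is a weak upper gradient of $f$.
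\end{proof}

\section{Analysis of level sets}\label{levels}

The energy of a function $u$ can be recovered from the moduli of the families $\Gamma(\{u<s\},\{u>t\})$. These are not rings, since both sets may have many components. We apply two minimax operations to $u$. The first makes the sublevel sets connected, and the second does the same for the superlevel sets. The main point is that, between critical levels, distinct families obtained in this way occupy disjoint layers. Their moduli can therefore be added without loss.

The idea of passing to a component and then to a component of its complement also underlies the decomposition of sets of finite perimeter in \cite{ACMM}, and of functions into monotone functions in \cite{BT,BLP}.

Throughout this section, $V\subset W$ are open, $\nu(W)<\infty$, and $u\colon Y\to[0,1]$ is a $1$-Lipschitz function vanishing outside $V$. We assume that $\dist(V,Y\setminus W)\ge2r$ for some $r>0$, and put $V'=\{y:\dist(y,V)<r\}$.

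Let $\mathcal K$ be a family of nonempty subsets of $W$, and let $\mathcal L\subset\mathcal K$ be a family of subsets of $V'$. Assume that each family contains the union of any two of its members that intersect. For $x,y,z\in W$ define
\begin{align*}
v_x(y)&=\inf\{\textstyle\sup_Cu:\ x,y\in C\in\mathcal K\},\\
w_{xz}(y)&=\sup\{\textstyle\inf_Cv_x:\ z,y\in C\in\mathcal L\},
\end{align*}
where $\inf\emptyset=1$ and $\sup\emptyset=0$. Then $u\le v_x\le1$ and $0\le w_{xz}\le v_x$, and $w_{xz}$ vanishes outside $V'$.

Taking unions shows that, for $y,y'\in C$,
\begin{align}
v_x(y')&\le\max\{v_x(y),\textstyle\sup_Cu\}&&\text{if }C\in\mathcal K,\label{v}\\
w_{xz}(y')&\ge\min\{w_{xz}(y),\textstyle\inf_Cv_x\}&&\text{if }C\in\mathcal L.\label{w}
\end{align}
We have the symmetries $v_x(y)=v_y(x)$ and $w_{xz}(y)=w_{xy}(z)$. Optimizing over $C$ gives, for all points of $W$,
\begin{equation}\label{ultra}
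v_x(y')\le\max\{v_x(y),v_y(y')\},\qquad
w_{xz}(y')\ge\min\{w_{xz}(y),w_{xy}(y')\}.
\end{equation}
Since $u\le v_x$ and $w_{xz}\le v_x$, inequalities \eqref{v} and \eqref{w} also bound the oscillations:
\begin{equation}\label{osc}
\begin{aligned}
\osc_Cv_x&\le\osc_Cu\le\diam C&&\text{if }C\in\mathcal K,\\
\osc_Cw_{xz}&\le\osc_Cv_x\le\diam C&&\text{if }C\in\mathcal L.
\end{aligned}
\end{equation}

Call a nonconstant curve \emph{regular} if the trace of each of its nonconstant subcurves belongs to $\mathcal L$. By \eqref{osc}, $v_x$ and $w_{xz}$ are continuous along regular curves. For $0\le s<t\le1$, put
\begin{align*}
\Gamma_{xz}(s,t)&=\Gamma(\{v_x<s\},\{w_{xz}>t\}),\\
S_{xz}(s,t)&=\{y\in W:\ s<u(y)=v_x(y)=w_{xz}(y)<t\}.
\end{align*}
The \emph{layer} $S_{xz}(s,t)$ is contained in $V$.

We consider three hypotheses, involving a countable set $D\subset V'$ and a number $0\le M<\infty$.
\begin{enumerate}[(A)]
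\item The trace of every curve in $W$ belongs to $\mathcal K$. Both $X$-almost every and $Y$-almost every nonconstant curve in $V'$ is regular.
\item For $x,z\in D$, the functions $v_x$ and $w_{xz}$ are $\nu$-measurable. For $X$-almost every nonconstant curve in $V$, each endpoint lies in members of $\mathcal L$ of arbitrarily small diameter that meet $D$.
\item For $x,z\in D$ and $0<s<t<1$,
\[
\Mod_X\Gamma_{xz}(s,t)\le K\Mod_Y\Gamma_{xz}(s,t)+M.
\]
\end{enumerate}

We first estimate the modulus in $Y$ by the measure of the layer.

\begin{lemma}\label{layer}
If \textup{(A)} holds, $x,z\in W$ and $0<s<t<1$, then
\[
\Mod_Y\Gamma_{xz}(s,t)\le(t-s)^{-Q}\nu(S_{xz}(s,t))+r^{-Q}\nu(W).
\]
\end{lemma}

\begin{proof}
In this proof lengths are measured with $d_Y$. Every curve in the family meets $V'$, and $\dist(V',Y\setminus W)\ge r$. A curve in the family of diameter at least $r$ therefore has length at least $r$ in $W$, whether or not it leaves $W$. These curves have modulus at most $r^{-Q}\nu(W)$.

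Let $\gamma$ be a curve in the family of diameter less than $r$. Then $\gamma$ lies in $W$. Since $v_x\ge w_{xz}$, the function $v_x$ is nonconstant on $\gamma$, and by \eqref{osc} so is $u$. Hence $\gamma$ meets $V$ and lies in $V'$. By (A) we may assume that $\gamma$ is regular. Passing to a subcurve and reversing it if necessary, we arrange that $\gamma$ is defined on $[a,b]$, with $v_x(\gamma(a))<s$ and $w_{xz}(\gamma(b))>t$.

Fix $c\in(s,t)$. Let $\tau$ be the last time at which $v_x\circ\gamma=c$, and put $y=\gamma(\tau)$. Then $\tau<b$, and $v_x\circ\gamma>c$ on $(\tau,b]$. Applying \eqref{w} to $\gamma([\tau,b])$ gives $w_{xz}(y)\ge c$, so $w_{xz}(y)=c$. If $u(y)<c$, then \eqref{v} applied to $\gamma([\tau,\tau'])$ gives $v_x(\gamma(\tau'))\le c$ for $\tau'>\tau$ close to $\tau$, which is impossible. Thus $u(y)=c$ and $y\in S_{xz}(s,t)$.

We have shown that $u$ maps the part of the trace that lies in $S_{xz}(s,t)$ onto $(s,t)$. Since $u$ is $1$-Lipschitz, $(t-s)^{-1}\mathbf 1_S$ is admissible for these curves whenever $S\supset S_{xz}(s,t)$ is Borel. The estimate follows.
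\end{proof}

Next we show that layers overlap only when the corresponding functions agree between the levels $s$ and $t$.

\begin{lemma}\label{disjoint}
Let $D_0\subset W$, and suppose that $(s,t)$ contains none of the numbers
\begin{equation}\label{critical}
v_x(z),\quad w_{xz}(z')\qquad(x,z,z'\in D_0).
\end{equation}
Put $\theta(c)=\min\{\max\{c,s\},t\}$. If $x,z,x',z'\in D_0$ and $S_{xz}(s,t)$ meets $S_{x'z'}(s,t)$, then $\theta\circ w_{xz}=\theta\circ w_{x'z'}$.
\end{lemma}

\begin{proof}
Let $y$ lie in both layers. By \eqref{ultra} and symmetry,
\[
v_x(x')\le\max\{v_x(y),v_{x'}(y)\}<t,
\]
and hence $v_x(x')\le s$. Using \eqref{ultra} again, we obtain $v_x\le\max\{s,v_{x'}\}$ and $v_{x'}\le\max\{s,v_x\}$. Thus $\theta\circ v_x=\theta\circ v_{x'}$. As $\theta$ is continuous and nondecreasing, it commutes with infima and suprema, so
\[
\theta\circ w_{xz'}=\theta\circ w_{x'z'}.
\]

In particular $w_{xz'}(y)>s$. It follows that
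\[
w_{xz}(z')\ge\min\{w_{xz}(y),w_{xz'}(y)\}>s,
\]
and hence $w_{xz}(z')\ge t$. Now \eqref{ultra} gives $w_{xz}\ge\min\{t,w_{xz'}\}$ and $w_{xz'}\ge\min\{t,w_{xz}\}$. Therefore $\theta\circ w_{xz}=\theta\circ w_{xz'}$.
\end{proof}

We now sum over the layers. The passage to the limit at the end of the proof is the one used in \cite[Theorem 3.10]{W}.

\begin{theorem}\label{energy}
If $Q>1$ and \textup{(A)--(C)} hold, then $u|_V$ has a weak upper gradient $g$ with $\int_Vg^Q\,d\mu\le K\nu(V)$.
\end{theorem}

\begin{proof}
If $D$ is empty, then (B) shows that $g=0$ will do. Suppose that it is not.

For $x,z\in D$ and $0\le s<t\le1$, let $\Delta_{xz}(s,t)$ be the family of regular curves that meet both $\{w_{xz}\le s\}$ and $\{w_{xz}\ge t\}$. Let $s<s'<t'<t$. Each such curve meets $\{v_x<s'\}$, because otherwise \eqref{w} would give $w_{xz}\ge s'$ on its whole trace. So $\Delta_{xz}(s,t)\subset\Gamma_{xz}(s',t')$.

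Apply (C) and Lemma \ref{layer}, and let $s'\to s$ and $t'\to t$. With $M'=M+Kr^{-Q}\nu(W)$, we get
\begin{equation}\label{single}
(t-s)^Q\Mod_X\Delta_{xz}(s,t)\le K\nu(S_{xz}(s,t))+M'(t-s)^Q.
\end{equation}

Let $D_1\subset D_2\subset\cdots$ be nonempty sets with union $D$, where $D_n$ has at most $n$ points. For fixed $n$, choose a partition $0=t_0<\dots<t_m=1$ that includes all the numbers \eqref{critical} for the set $D_n$. Refine it until its mesh $\epsilon$ satisfies $\epsilon\le1/n$ and $n^2\epsilon^{Q-1}\le1/n$.

For each $k$, choose $P_k\subset D_n\times D_n$ containing exactly one pair $(x,z)$ for each distinct family $\Delta_{xz}(t_{k-1},t_k)$. This family depends only on the truncation of $w_{xz}$ at $t_{k-1}$ and $t_k$. By Lemma \ref{disjoint}, the layers $S_{xz}(t_{k-1},t_k)$ with $(x,z)\in P_k$ are therefore pairwise disjoint. Layers with different $k$ are disjoint because $u$ takes different values on them. All the layers are $\nu$-measurable subsets of $V$.

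For $(x,z)\in P_k$, take $\rho_{kxz}$ admissible for $\Delta_{xz}(t_{k-1},t_k)$, with $\int\rho_{kxz}^Q\,d\mu$ exceeding the modulus by at most $1$. Set
\[
g_n=\max_{1\le k\le m}\ \max_{(x,z)\in P_k}(t_k-t_{k-1})\rho_{kxz}.
\]
Summing \eqref{single}, we find
\begin{equation}\label{norm}
\int g_n^Q\,d\mu\le K\nu(V)+(M'+1)n^2\epsilon^{Q-1}\le K\nu(V)+\frac{M'+1}{n}.
\end{equation}

Let $\gamma\colon[a,b]\to V$ be a $d_X$-rectifiable regular curve with the endpoint property in (B). We claim that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\int_\gamma g_n\,ds\ge|u(\gamma(b))-u(\gamma(a))|.
\end{equation}
We may assume that $\alpha=u(\gamma(a))$ is less than $\beta=u(\gamma(b))$. Given $\delta>0$, choose $x,z\in D$ and sets $C,C'\in\mathcal L$ of diameter less than $\delta$, with $x,\gamma(a)\in C$ and $z,\gamma(b)\in C'$. Then
\begin{align*}
w_{xz}(\gamma(a))&\le v_x(\gamma(a))\le\textstyle\sup_Cu\le\alpha+\delta,\\
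w_{xz}(\gamma(b))&\ge\textstyle\inf_{C'}v_x\ge\inf_{C'}u\ge\beta-\delta.
\end{align*}

Let $n$ be so large that $x,z\in D_n$. For each interval $[t_{k-1},t_k]\subset[\alpha+\delta,\beta-\delta]$ of the $n$th partition, consider the subcurve between the first times at which $w_{xz}\circ\gamma$ equals $t_{k-1}$ and $t_k$. It belongs to $\Delta_{xz}(t_{k-1},t_k)$, so the integral of $g_n$ over it is at least $t_k-t_{k-1}$. The parameter intervals of these subcurves do not overlap. Hence
\[
\int_\gamma g_n\,ds\ge\beta-\alpha-2\delta-2/n,
\]
which proves \eqref{liminf}.

By \eqref{norm} and reflexivity, a subsequence of $(g_n)$ converges weakly in $L^Q(\mu)$ to a Borel function $g\ge0$ with $\int g^Q\,d\mu\le K\nu(V)$. By Mazur's lemma there are finite convex combinations $\tilde g_j$ of $\{g_n:n\ge j\}$ that converge to $g$ in norm. They also satisfy \eqref{liminf}. By (A), (B) and Lemma \ref{standard}(iii), $g$ is a weak upper gradient of $u$ in $V$.
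\end{proof}

\section{Rings vs. analytic quasiconformality}\label{proofs}

We begin with Theorem \ref{domains}, where the hypotheses (A)--(C) are easy to verify.

\begin{proof}[Proof of Theorem \ref{domains}]
By \cite[Theorem 1.1]{W}, only (IV)$\Rightarrow$(I) needs proof. Shrink the neighborhood $W$ in (IV) so that it is open and $\nu(W)<\infty$. Take $V$, $u$, $r$ and $V'$ as in Section \ref{levels}. Let $\mathcal K$ and $\mathcal L$ consist of all nonempty connected subsets of $W$ and $V'$, respectively, and let $D$ be countable and dense in $V'$.

Condition (A) is clear. Every point has arbitrarily small connected neighborhoods, so by \eqref{osc}, $v_x$ is continuous on $W$ and $w_{xz}$ is continuous on $V'$. The same neighborhoods give the endpoint property, and (B) follows.

The sets $\{v_x<s\}$ and $\{w_{xz}>t\}$ are open and disjoint. They are unions of connected sets containing $x$ and $z$, respectively, so each is empty or a domain. Thus (IV) gives (C). Theorem \ref{energy} and Lemma \ref{reduction} now give (I).
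\end{proof}

To work with continua, we need a countable supply of them that almost every curve meets.

\begin{lemma}\label{continua}
If $X$ is Polish and essentially locally connected, then there is a countable family $\mathcal E$ of continua such that almost every nonconstant curve meets members of $\mathcal E$ of arbitrarily small diameter.
\end{lemma}

\begin{proof}
For each $U$ in a countable base, let $P_U$ be the union of the countably many continuum components selected in the definition. Put
\[
P=\bigcap_U\bigl(P_U\cup(X\setminus U)\bigr).
\]
This set is analytic. A nonconstant curve through a point of $U$ has a nonconstant subcurve in $U$ through that point. By Lemma \ref{standard}(i), almost every nonconstant curve therefore lies in $P$. By Lemma \ref{standard}(ii), it suffices to cover $P$, up to a null set, by countably many continua of diameter at most $2\delta$, for each $\delta>0$.

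Let $\mu_0$ be a finite Borel measure with the same null sets as $\mu$, and let $\eta>0$. For each $n\ge1$, the selected components of diameter at most $2^{-n}\delta$ cover $P$. Choose a finite family $\mathcal F_n$ of them that covers $P$ up to $\mu_0$-measure $2^{-n}\eta$. Then choose a compact set $Z\subset P$ that is covered by every $\mathcal F_n$ and satisfies $\mu_0(P\setminus Z)\le2\eta$.

Let $Z_n\subset Z$ be a finite set meeting each member of $\mathcal F_n$ that meets $Z$. Each point of $Z_{n+1}$ can be joined to a point of $Z_n$, its parent, by a continuum of diameter at most $2^{-n}\delta$. The union of $Z$ and all these continua is compact, since all but finitely many of them lie in any given neighborhood of $Z$.

For $p\in Z_1$, let $T_p$ be the union of $\{p\}$ and the continua that join descendants of $p$ to their parents. This set is connected and lies within distance $\delta$ of $p$. Its closure is thus a continuum of diameter at most $2\delta$. These finitely many closures cover $\bigcup_nZ_n$, which is dense in $Z$, so they cover $Z$. Letting $\eta\to0$ along a sequence completes the proof.
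\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Again we need only prove (IV)$\Rightarrow$(I). Choose $W$, $V$, $u$, $r$ and $V'$ as in the proof of Theorem \ref{domains}. By Theorem \ref{energy} and Lemma \ref{reduction}, it is enough to find $\mathcal K$, $\mathcal L$ and $D$ satisfying (A)--(C).

Let $\mathcal K$ be the family of all continua in $W$. Take $\mathcal E$ from Lemma \ref{continua}, and form $D$ by choosing one point from each member of $\mathcal E$ that lies in $V'$.

For $0<s\le1$, the set $\{v_x<s\}$ is empty or is a continuum component of $W\cap\{u<s\}$, so it is analytic. Hence there is a Borel set $G\subset W$ with $(\mu+\nu)(W\setminus G)=0$ such that $v_x|_G$ is Borel for all $x\in D$.

Call a set $C\subset V'$ a \emph{link} if either $C\in\mathcal E$, or $C$ is the trace of a curve and $C\cap G$ is dense in $C$. Let $\mathcal L$ consist of the finite unions $C_1\cup\dots\cup C_j$ of links with $C_i\cap C_{i+1}\ne\emptyset$, repetitions being allowed. Then $\mathcal L\subset\mathcal K$, and both families are closed under unions of two intersecting members.

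\emph{Condition \textup{(A)}.}
The first assertion is clear. By Lemma \ref{standard}(ii), for almost every curve in $V'$, in either sense, every nonconstant subcurve meets $G$. Then $G$ is dense in the trace of every nonconstant subcurve, so these traces are links.

\emph{Condition \textup{(B)}.}
By Lemmas \ref{continua} and \ref{standard}(i), and by (A), almost every nonconstant curve $\gamma$ in $X$ has the following property.
\begin{itemize}
\item[$(*)$] Each point $y\in W$ on $\gamma$ lies in sets $C\in\mathcal K$ of arbitrarily small diameter that contain a member of $\mathcal E$ meeting $\gamma$. If $y\in V'$, these sets can be taken in $\mathcal L$.
\end{itemize}
Indeed, take the union of the trace of a small nonconstant subcurve through $y$ and a small member of $\mathcal E$ that meets it. Property $(*)$ implies the endpoint property in (B).

We already know that $v_x$ is measurable. To treat $w_{xz}$, fix $x,z\in D$ and $t\ge0$. Let $R$ be the set of pairs $(p,q)$ that lie in a common link $C$ with $\inf_Cv_x>t$. We claim that $R$ is analytic.

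The links from $\mathcal E$ contribute a countable union of compact sets to $R$. If $C$ is the trace of a curve $\gamma\colon[0,1]\to V'$, then $v_x\circ\gamma$ is continuous by \eqref{osc}. Since $\gamma$ is a quotient map onto $C$, the function $v_x|_C$ is continuous, and its infimum can be computed on any dense subset. The remaining links thus contribute the projection of the set of all
\[
(\gamma,(y_i),p,q)\in C([0,1],V')\times G^{\mathbb N}\times V'\times V'
\]
such that $(y_i)$ is a dense sequence in the trace of $\gamma$, the points $p,q$ lie on $\gamma$, and $\inf_iv_x(y_i)>t$. This set is Borel, which proves the claim.

The set $\{w_{xz}>t\}$ consists of the points reached from $z$ by one or more steps of the relation $R$. It is therefore analytic, and $w_{xz}$ is $\nu$-measurable.

\emph{Condition \textup{(C)}.}
The sets $A=\{v_x<s\}$ and $B=\{w_{xz}>t\}$ are disjoint subsets of $W$, and we may assume that both are nonempty. By definition, $A$ is a union of continua containing $x$, and $B$ is a union of continua containing $z$. Since $\mathcal E$ is countable, there are continua $E_1\subset E_2\subset\cdots\subset A$ whose union contains every member of $\mathcal E$ that lies in $A$. Choose continua $F_1\subset F_2\subset\cdots\subset B$ in the same way.

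Let $\gamma\in\Gamma(A,B)$ satisfy $(*)$, and let $y\in B$ be a point on $\gamma$. Then $y\in V'$. By \eqref{osc}, every sufficiently small member of $\mathcal L$ containing $y$ lies in $B$. So $\gamma$ meets a member of $\mathcal E$ that lies in $B$, and hence meets some $F_k$. The same argument with $\mathcal K$ shows that $\gamma$ meets some $E_k$. By Lemma \ref{standard}(iv) and (IV),
\[
\Mod_X\Gamma(A,B)=\lim_{k\to\infty}\Mod_X\Gamma(E_k,F_k)\le K\Mod_Y\Gamma(A,B)+M.\qedhere
\]
\end{proof}

\begin{remark}\label{arcs}
Suppose that $X$ is locally compact and locally connected, and that no domain is disconnected by removing a point. Then it is enough to assume (IV) for pairs of disjoint arcs.

To see this we use a theorem of Whyburn \cite{Whyburn}: in such a space, every compact totally disconnected subset of a domain lies on an arc in that domain. Removing the boundaries of a countable base of balls with $\mu$-null boundaries leaves a totally disconnected Borel set of full measure. Disjoint domains $A,B\subset W$ are therefore exhausted, up to null sets, by increasing sequences of compact totally disconnected sets $A_k,B_k$. By Lemma \ref{standard}(ii) and (iv),
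\[
\Mod_X\Gamma(A,B)=\lim_k\Mod_X\Gamma(A_k,B_k).
\]
Enclosing $A_k$ and $B_k$ in arcs in $A$ and $B$ bounds the right side by $K\Mod_Y\Gamma(A,B)+M$. Theorem \ref{domains} then applies.
\end{remark}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $U$ be an open set for which the definition of essential local connectedness fails. Its continuum components are disjoint and measurable, so only countably many have positive measure. Let $N$ be the measurable set that remains when these are removed from $U$. Every curve in $U$ lies in a single continuum component. Hence the nonconstant curves in $N$ have positive modulus.

Let $g\colon X\to[0,1]$ be a minimal weak upper gradient of the identity of $(X,d)$. If $g$ vanished almost everywhere on $N$, then by Lemma \ref{standard}(i) and (ii) almost every curve in $N$ would be constant. So there is a compact set $Z\subset N\cap\{g>0\}$ of positive measure. Points of $N$ have measure zero, so $Z$ contains disjoint Borel sets $Z_1,Z_2,\dots$ of positive measure.

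Put $\sigma=g^Q/k$ on $Z_k$ and $\sigma=1$ elsewhere. Then $g_f^Q=kJ_f>0$ almost everywhere on $Z_k$. Neither $f$ nor $f|_U$ satisfies (I), for any $K$.

All curves of a given ring of the space $U$ lie in one continuum component of $U$. This component is either null or disjoint from $Z$. It is thus contained in a Borel set on which $\sigma=1$ almost everywhere, and admissible functions may be taken to vanish outside that set. So $f|_U$ preserves the modulus of every ring.

The same is true of $f|_{X\setminus Z}$, and the open sets $U$ and $X\setminus Z$ cover $X$. Given $p\in X$, choose an open ball $B(p,2r)$ of finite measure inside one of them, and let $W=B(p,r)$. The curves that meet $W$ and leave $B(p,2r)$ have modulus at most $M=r^{-Q}\mu(B(p,2r))$. This gives (IV) with $K=1$.
\end{proof}

\begin{remark}\label{fan}
Here is a concrete compact connected example. Take a Cantor set in a line whose nonempty relatively open subsets have positive length. Let $X$ be a cone over it in the plane, with the Euclidean metric and area measure.

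Of two disjoint continua in $X$, one misses the vertex and so lies in a single segment of the cone. Every rectifiable curve joining the two has positive length in that segment, which is a null set. Thus all rings have modulus zero, and every homeomorphism defined on $X$ satisfies (III). By Fubini's theorem, however, the nonconstant curves have positive modulus. So the identity onto the snowflake $(X,|\cdot|^{1/2},\mu)$ does not satisfy (II) for any $K$.

Theorems \ref{main} and \ref{converse} characterize the Polish spaces on which (IV) implies (I), and equally those on all of whose open subsets (III) implies (I). We do not characterize the spaces for which the latter implication is required only on $X$ itself.
\end{remark}

\section{The exponent $Q=1$}\label{one}

The following argument needs no weak compactness. It uses a curve family for which every admissible function is already an upper gradient.

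\begin{proof}[Proof of Theorem \ref{endpoint}]
(I)$\Rightarrow$(II). This is the usual argument. Along almost every curve $\gamma$, the map $f$ is absolutely continuous and the $d_Y$-length element is at most $g_f\,ds$ \cite[Section 6.3]{HKST}. If $\rho$ is admissible for $\Gamma$ in $Y$, then $\rho g_f$ is admissible in $X$ for $\Gamma$ minus a family of modulus zero. Since $\int\rho g_f\,d\mu\le K\int\rho\,d\nu$, we obtain (II).

(II)$\Rightarrow$(I). Let $V$ be open with $\nu(V)<\infty$, and let $\Gamma$ consist of the curves in $V$ of $d_Y$-length at least $1$. The function $\mathbf 1_V$ is admissible for $\Gamma$ in $Y$, so $\Mod_X\Gamma\le K\nu(V)$.

Let $\rho$ be admissible for $\Gamma$ in $X$. Let $\gamma$ be a $d_X$-rectifiable curve in $V$ whose endpoints are at $d_Y$-distance $\ell>0$. Traversing $\gamma$ a total of $\lceil1/\ell\rceil$ times, alternately forwards and backwards, gives a member of $\Gamma$. Hence
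\[
\int_\gamma\rho\,ds\ge\frac1{\lceil1/\ell\rceil}\ge\frac{\ell}{1+\ell}.
\]
Now cut $\gamma$ into finitely many pieces of $d_Y$-diameter at most $\delta$, and apply this estimate to each piece with distinct endpoints. The triangle inequality gives $\int_\gamma\rho\,ds\ge\ell/(1+\delta)$. As $\delta$ is arbitrary, $\rho$ is an upper gradient of $f$ in $V$.

It follows that $f\in N^{1,1}_{\loc}(X,Y)$ and that $\int_Vg_f\,d\mu\le K\nu(V)$ for all such $V$. By \eqref{density}, (I) holds.

Finally, consider $[0,1]$ with Lebesgue measure. A function is admissible for a ring exactly when its integral over the gap between the two continua is at least $1$. Every ring therefore has $1$-modulus $1$, and every homeomorphism of $[0,1]$ satisfies (III) with $K=1$. A homeomorphism that is not absolutely continuous does not satisfy (I).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou and J.-M. Morel, \emph{Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc. \textbf{3} (2001), 39--92.

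\bibitem{BT} S. Bianchini and D. Tonon, \emph{A decomposition theorem for BV functions}, Commun. Pure Appl. Anal. \textbf{10} (2011), 1549--1566.

\bibitem{BLP} P. Bonicatto, P. Lahti and E. Pasqualetto, \emph{Decomposition of functions of bounded variation in Ahlfors-regular PI spaces}, arXiv:2610.14779.

\bibitem{Gehring} F. W. Gehring, \emph{Rings and quasiconformal mappings in space}, Trans. Amer. Math. Soc. \textbf{103} (1962), 353--393.

\bibitem{HKST01} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev classes of Banach space-valued functions and quasiconformal mappings}, J. Anal. Math. \textbf{85} (2001), 87--139.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev spaces on metric measure spaces: an approach based on upper gradients}, Cambridge University Press, 2015.

\bibitem{ILP} T. Ikonen, D. Lu\v ci\'c and E. Pasqualetto, \emph{Pullback of a quasiconformal map between arbitrary metric measure spaces}, arXiv:2112.07795.

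\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kuratowski} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

\bibitem{MU} A. Menovschikov and A. Ukhlov, \emph{On mappings generating embedding operators in Sobolev classes on metric measure spaces}, arXiv:2411.06435.

\bibitem{NR} D. Ntalampekos and M. Romney, \emph{Polyhedral approximation of metric surfaces and applications to uniformization}, Duke Math. J. \textbf{172} (2023), 1673--1734.

\bibitem{Vaisala} J. V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Math. \textbf{229}, Springer, 1971.

\bibitem{Vod1} S. K. Vodopyanov, \emph{On the equivalence of two approaches to problems of quasiconformal analysis}, Sib. Math. J. \textbf{62} (2021), 1010--1025.

\bibitem{Vod2} S. K. Vodopyanov, \emph{Coincidence of set functions in quasiconformal analysis}, Sb. Math. \textbf{213} (2022), 1157--1186.

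\bibitem{Whyburn} G. T. Whyburn, \emph{Concerning the proposition that every closed, compact, and totally disconnected set of points is a subset of an arc}, Fund. Math. \textbf{18} (1932), 47--60.

\bibitem{W} M. Williams, \emph{Geometric and analytic quasiconformality in metric measure spaces}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1251--1266; arXiv:1008.3588.

\bibitem{Ziemer} W. P. Ziemer, \emph{Extremal length and $p$-capacity}, Michigan Math. J. \textbf{16} (1969), 43--51.

\end{thebibliography}

\end{document}
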